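\documentclass[11pt]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\Zz}{\mathbb{Z}}
\newcommand{\Cc}{\mathbb{C}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Rr}{\mathbb{R}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\Bb}{\mathcal{B}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Dd}{\mathcal{D}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Nn}{\mathcal{N}}
\newcommand{\Oo}{\mathcal{O}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Uu}{\mathcal{U}}
\newcommand{\Xx}{\mathcal{X}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\sHom}{\mathcal{H}om}
\newcommand{\sExt}{\mathcal{E}xt}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
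\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Resolutions of singular Clifford double mirrors]{On noncommutative resolutions of singular Clifford double mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Borisov and Li proved that a toric Calabi-Yau complete intersection is derived equivalent to its Clifford double mirrors under centrality and flatness assumptions. Without these the Clifford variety may be singular, and they asked whether the equivalence holds for a noncommutative resolution. We prove that it always does in dimension at most three, and we give counterexamples in every dimension at least four.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction.}

A Calabi-Yau variety can have several mirror partners, and homological mirror symmetry predicts that they have equivalent derived categories. Some of these double mirrors are noncommutative. The basic example is due to Kuznetsov \cite{Kuz}: an intersection of $k$ quadrics in $\Cc\Pp^{2k-1}$ is derived equivalent to a sheaf of even Clifford algebras on $\Cc\Pp^{k-1}$.

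\medskip
Borisov and Li \cite{BL} found the toric mechanism behind this example. Let $(K,K^\vee)$ be dual reflexive Gorenstein cones of index $k$, with a generic coefficient function. Consider a decomposition of the degree element
\begin{equation}\label{dec}
\deg^\vee=\frac12(s_1+\cdots+s_{2r})+t_1+\cdots+t_{k-r}
\end{equation}
into linearly independent lattice points of $K^\vee$ of degree one. For $r=0$ it defines a Calabi-Yau complete intersection $\Xx$ in a toric stack. For $r>0$ it defines a complete intersection $\Ss$ with a sheaf of even Clifford algebras $\Bb_0$. Their main result \cite[Theorem 6.3]{BL} is an equivalence $D^b(\Xx)\cong D^b(\Ss,\Bb_0)$ for $r=k$. Li \cite{Li} extended it to all $r$.

\medskip
Both theorems have two hypotheses. \emph{Centrality} asks for a regular triangulation of $K^\vee$ in which every maximal cone contains all $s_i$ and $t_j$. \emph{Flatness} asks that the quadratic form defining $\Bb_0$ vanish at no point. Without them $(\Ss,\Bb_0)$ may be singular, and then it cannot be derived equivalent to $\Xx$. There is still a Calabi-Yau double cover attached to \eqref{dec}. Borisov and Li ask whether it has a noncommutative resolution for which the derived equivalence holds \cite[Remarks 8.8 and 9.5]{BL}.

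\medskip
We show that the answer depends on the dimension, and we find the exact range in which it is always positive.

\begin{theorem}\label{intro1}{\bf (= Theorem \ref{main})}
Suppose that $\dim\Xx\leq3$, and let \eqref{dec} be any decomposition with $r>0$. For a suitable choice of the fan defining $\Ss$, there is a coherent sheaf of algebras $\Aa$ on the coarse space $S$ of $\Ss$ such that
$$D^b(\Xx)\cong D^b(S,\Aa).$$
The sheaf $\Aa$ is Cohen-Macaulay, has finite global dimension, and is Morita equivalent to $(\Ss,\Bb_0)$ outside a subset of codimension at least two.
\end{theorem}

\begin{theorem}\label{intro2}{\bf (= Theorem \ref{counter})}
For every $n\geq4$ there are an $n$-dimensional $\Xx$ and a decomposition \eqref{dec} with $r=k=2$ which satisfies flatness and has the following property. No coherent sheaf of algebras which is generically Morita equivalent to $\Bb_0$, on any projective birational modification of the base, is derived equivalent to $\Xx$.
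\end{theorem}

Our starting point is that of \cite{BL}: the category $D^b(\Xx)$ is a category of matrix factorizations on a toric stack. Without centrality, the Clifford algebra sees only an open part of this stack, and the critical locus may leave that part. This is an exoflop in the sense of Aspinwall \cite{Asp}. Favero and Kelly \cite{FK} and Kelly and Malter \cite{KM} showed that partial compactifications of this kind give crepant categorical resolutions. Those resolutions are triangulated categories, and Theorem \ref{intro2} shows that in our setting one cannot always replace them by sheaves of algebras.

\medskip
To obtain a sheaf of algebras we construct a tilting object. We stratify the critical locus by the flow of the grading torus. In dimension at most three, a suitable triangulation makes all weights of this flow half-integers, and this gives each stratum a generator with no positive self-extensions. We glue these generators by a relative form of the silting reduction of Iyama and Yang \cite{IY}. Curves contracted in the base are handled by the universal extensions of Van den Bergh \cite{VdB1}. Theorem \ref{intro2} rests on an obstruction of Dao \cite{Dao}.

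\medskip
In Section \ref{review} we fix the notation and recall what we need from \cite{BL}. In Section \ref{comb} we choose the triangulation and describe the critical locus. In Section \ref{derived} we prove Theorem \ref{intro1}, and in Section \ref{examples} we prove Theorem \ref{intro2}. Section \ref{remarks} contains some remarks and open questions.

\section{Review of factorization categories and Clifford double mirrors.}\label{review}

\subsection{Factorizations.}
Let $K\subset M_\Rr$ and $K^\vee\subset N_\Rr$ be dual reflexive Gorenstein cones, with degree elements $\deg\in M$ and $\deg^\vee\in N$. They are generated by their sets $K_{(1)}$ and $A=K^\vee_{(1)}$ of lattice points of degree one. We write $v(x)$ for the pairing, and we put $k=\deg(\deg^\vee)$ and $n=\operatorname{rank}M-2k$. A generic function $c:K_{(1)}\to\Cc$ defines the potential
$$W=\sum_{v\in K_{(1)}}c(v)\prod_{x\in A}z(x)^{v(x)}$$
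on $\Cc^A$. Every element of $M$ gives a character of $(\Cc^*)^A$. Let $G$ be the common kernel of these characters, and let $\hat G$ be the common kernel of those which annihilate $\deg^\vee$. Then $W$ is semi-invariant for a character $\chi$ of $\hat G$ with kernel $G$.

\medskip
Let $\Sigma$ be a regular simplicial fan with support $K^\vee$ and ray generators in $A$. We view it as a simplicial complex on $A$. For $I\in\Sigma$, let $O_I\subset\Cc^A$ be the set of points whose vanishing coordinates are exactly those in $I$. Let $U_\Sigma$ be the union of the $O_I$, and let $\Crit\subset U_\Sigma$ be the critical scheme of $W$.

\medskip
For a $\hat G$-invariant open set $U\subset U_\Sigma$, let $\Dd(U)$ be the derived category of coherent $\hat G$-equivariant factorizations of $W$ on $U$. We use the following standard facts, see \cite{BFK,EP}. The twist by $\chi$ is the shift $[2]$. Every object $E$ is represented by vector bundles, and then $\Hom(E,F[j])$ is the invariant hypercohomology of the complex $\sHom(E,F)$. The cohomology sheaves of this complex are supported on $\Crit$. Restriction to an open subset is essentially surjective, so it is an equivalence if no critical point is removed. A sheaf killed by $W$ is regarded as a factorization with one nonzero term.

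\medskip
Throughout the paper we assume that $\deg^\vee$ has a decomposition with $r=0$. The resulting complete intersection $\Xx$ is a smooth proper Deligne-Mumford stack of dimension $n$ with trivial canonical bundle. The following result is based on \cite{BFK,Isik,Shi}.

\begin{theorem}[{\cite[Theorems 3.2 and 3.4]{BL}}]\label{phases}
For every $\Sigma$ as above, $\Dd(U_\Sigma)\cong D^b(\Xx)$.
\end{theorem}

In particular, the Serre functor of $\Dd(U_\Sigma)$ is $[n]$. This category is also saturated, that is, all cohomological functors of finite type on it are representable \cite{BV,BLS}.

\subsection{Clifford varieties and their models.}
Fix a decomposition \eqref{dec} with $r>0$. Put $\sigma=\{s_i,t_j\}$ and $B=A\setminus\sigma$. Then
$$W=\sum_j z(t_j)f_j+\sum_{i,j}Q_{ij}\,z(s_i)z(s_j),$$
where the $f_j$ and the symmetric matrix $Q$ involve only the variables from $B$. Write $\bar x$ for the image of $x$ in $\overline N_\Rr=N_\Rr/\Rr\sigma$, and let $\Theta$ be the convex hull of the image of $A$. By \cite[Lemma 8.1 and Corollary 8.5]{BL}, the origin is interior to $\Theta$, and twice the dual polytope is a lattice polytope. Hence the function $g(x)=\min\{\lambda\geq0\mid\bar x\in\lambda\Theta\}$ satisfies
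\begin{equation}\label{gauge}
g(A)\subset\{0,\tfrac12,1\}.
\end{equation}

Suppose that $\sigma\in\Sigma$. The cones containing $\sigma$ project to a complete fan $\overline\Sigma$, with Cox open set $U_{\overline\Sigma}\subset\Cc^B$ and projective toric variety $\Pp$. The set $U_{\overline\Sigma}\times\Cc^\sigma$ is open in $U_\Sigma$, and centrality means that the two are equal. Let $H\subset\hat G$ be the one-parameter subgroup with weights $1$, $2$, $0$ on the $s_i$, on the $t_j$ and on $B$ respectively. As in \cite[Section 7]{BL}, put
$$\Ss=[\{f_1=\cdots=f_{k-r}=0\}/(\hat G/H)]\subset[U_{\overline\Sigma}/(\hat G/H)],$$
and let $\Bb_0$ be the even Clifford algebra of $Q$ on $\Ss$. Let $S\subset\Pp$ be the coarse space of $\Ss$.

\medskip
The part of $(\Ss,\Bb_0)$ over the open torus does not depend on $\Sigma$. Let $S_\Theta$ be the closure of this part of $S$ in the toric variety $\Pp_\Theta$ of the fan over the faces of $\Theta$. The double cover of \cite[Section 8]{BL} is the cover of $S_\Theta$ branched along $\det Q=0$.

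\begin{definition}\label{model}
A \emph{model} of the decomposition \eqref{dec} is a projective birational morphism $S'\to S_\Theta$ together with a coherent sheaf of algebras $\Aa$ on $S'$ which is Morita equivalent to $(\Ss,\Bb_0)$ over a dense open subset of $S_\Theta$.
\end{definition}

Morita equivalences are understood to be linear over the base.

\section{Combinatorics of the critical locus.}\label{comb}

\subsection{Columns, classes and blocks.}
We identify the span of the $s_i$ with $\Rr^{2r}$, and write $\|u\|=\max|u_i|$ and $1_J=\sum_{i\in J}s_i$. By \eqref{dec}, an element $v\in K_{(1)}$ is of one of two kinds. It may equal $1$ on some $t_j$ and $0$ on the rest of $\sigma$, and then we say that it has \emph{type $j$}. Otherwise it vanishes on all $t_j$ and restricts to $u\mapsto u_i+u_j$ on $\Rr^{2r}$. Then we call it an \emph{edge} with ends $i$ and $j$, which may coincide. The edges form a graph on $\{1,\ldots,2r\}$, whose connected components we call \emph{blocks}.

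\medskip
A \emph{column} is a fiber of $x\mapsto\bar x$. A \emph{class} is a coset of $\Zz^{2r}$ in $N$. For $a\in B$, the minimum of $v(a)$ over the $v$ of type $j$ is zero, since otherwise $a-t_j$ would be a nonzero point of $K^\vee$ of degree zero. Hence two points of $B$ in the same column differ by an element of $\Rr^{2r}$, and the points of $B$ in the zero column lie in $\Rr^{2r}$.

\begin{lemma}\label{elem}
\begin{enumerate}
\item[(a)] If $u\in N\cap\Rr^{2r}$, then on each block the entries of $u$ are all in $\Zz$ or all in $\frac12+\Zz$.
\item[(b)] Let $x\in K^\vee\cap N$, $u\in\Rr^{2r}$ and $x+u\in K^\vee$. Then $x+u'\in K^\vee$ in each of the following cases:
\begin{enumerate}
\item[(i)] $u'=u_\beta$ is equal to $u$ on a union of blocks $\beta$ and is zero elsewhere;
\item[(ii)] $u'$ is obtained by rounding the entries of $u$ towards zero;
\item[(iii)] $\|u\|\geq1$, and $u'_i$ is the sign of $u_i$ if $|u_i|=\|u\|$ and is zero otherwise.
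\end{enumerate}
\item[(c)] An inequality $u_i+u_j\geq\lambda$ or $u_i+u_j\leq\lambda$ which holds at three points of $\Rr^{2r}$ holds at their coordinatewise median.
\item[(d)] Let $u\in K^\vee\cap\Rr^{2r}$ have degree one and $\|u\|\geq1$. Then $u$ is a convex combination of points of $A\cap\Rr^{2r}$. If $u\in N$, its entries lie in $\{0,\pm1\}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) No block is bipartite, since the vector with entries $1$ and $-1$ on its two sides would be killed by $K_{(1)}$. So each block has an odd cycle, and $u_i+u_j\in\Zz$ along every edge.

(b) Let $v$ be an edge with ends $i,j$. In case (i), $v(u')$ is $0$ or $v(u)$. In case (ii), only $u_i<0<u_j$ needs an argument, and we take integer parts in $|u_i|\leq v(x)+u_j$. In case (iii), $v(u')=-1$ implies $v(u)<0$ and so $v(x)\geq1$, while $v(u')=-2$ implies $v(x)\geq2\|u\|\geq2$.

(c) Two of the three points have $i$-th entry at most that of the median, and the same holds for $j$. One point therefore has both properties. The other inequality is symmetric.

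(d) Let $u^\lambda_i$ be the sign of $u_i$ if $|u_i|>\lambda$, and zero otherwise. Then $u=\int_0^{\|u\|}u^\lambda\,d\lambda$. The restriction of $u^\lambda$ to a block is a lattice point of $K^\vee$, so it is zero or has degree at least one. Therefore $\|u\|=1$, each $u^\lambda$ with $0<\lambda<1$ lies in $A$, and $u$ is supported on one block. The last claim follows from (a).
\end{proof}

\subsection{The triangulation.}
Call a class \emph{even} if it contains $2a$ for some $a\in B$. By Lemma \ref{elem}(a), a column contains at most one even class. Choose an injective real function $\kappa$ on the classes which meet $B$. In each column, call the class with the smallest $\kappa$ the \emph{main class}. We arrange that every even class which meets $B$ is main. In each nonzero column which meets $B$, choose a point $\gamma\in B$ of the main class. In the zero column put $\gamma=0$. Finally, let $h$ be a generic strictly convex function on $\overline N_\Rr$ with minimum $h(0)=0$.

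\medskip
Define four functions on $A$. They vanish on $\sigma$, and on $B$ they are
$$\psi_1=1,\quad\psi_2=\psi_1+\epsilon_2h(\bar a),\quad\psi_3=\psi_2+\epsilon_3\kappa(a),\quad\psi_4=\psi_3+\epsilon_4|a-\gamma|^2.$$
Here $\gamma$ is the chosen point in the column of $a$, the norm $|\cdot|$ is Euclidean, and $1\gg\epsilon_2\gg\epsilon_3\gg\epsilon_4>0$. Let $\Sigma$ be the regular triangulation given by a small generic perturbation $\psi$ of $\psi_4$. It refines the subdivisions given by all the $\psi_p$. Thus for every $I\in\Sigma$ there are linear functions $\ell_1,\ldots,\ell_4$ on $N_\Rr$ with
\begin{equation}\label{support}
\ell_p\leq\psi_p\text{ on }A,\qquad\ell_p=\psi_p\text{ on }I.
\end{equation}

The simplex $\sigma$ is the cell of $\psi_1$ cut out by the zero function, so $\sigma\in\Sigma$. For $I\supset\sigma$ the $\ell_p$ vanish on $\sigma$. It follows that $\overline\Sigma$ is the fan defined by the generic heights $1+\epsilon_2h$ on the image of $B$. It refines the fan over the faces of $\Theta$. By strict convexity, every point of the image of $B$ on the boundary of $\Theta$ spans a ray of $\overline\Sigma$.

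\subsection{Critical simplices.}
Call $I\in\Sigma$ \emph{critical} if $O_I$ meets $\Crit$. We use Bertini's theorem in the following form. A system of $p$ nonzero Laurent polynomials with independent generic coefficients defines a smooth subscheme of a torus, of codimension $p$. If it is nonempty, then the differences of exponents which occur in a common equation span a space of dimension at least $p$.

\medskip
Let $I$ be critical. Since $W$ vanishes on $\Crit$, Bertini's theorem gives $W|_{O_I}=0$. So no $v\in K_{(1)}$ vanishes on $I$, that is, $I$ is not in the boundary of $K^\vee$. In particular $[\Crit/G]$ is proper. Put
$$I_B=I\cap B,\qquad J=\{i\mid s_i\notin I\},\qquad m=\deg-\ell_1.$$
Then $m\in K$ vanishes on $I_B$, is at least $1$ on $\sigma$, and equals $1$ on $I\cap\sigma$. So $m$ is a positive combination of elements of $K_{(1)}$ which vanish on $I_B$. These include one of each type $j$, and hence $I$ contains all $t_j$.

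\medskip
Let $\Gamma$ be the set of edges which vanish on $I_B$. None of them has both ends in $J$. Let $J'$ be the set of neighbors of $J$ in $\Gamma$, and put
$$y_J=1_{J'}-1_J,\qquad\delta=\deg y_J,\qquad\varepsilon=\sum_{i\in J}(m(s_i)-1)\geq0.$$
The edges of $\Gamma$ are nonnegative on $y_J$, so $\delta-\varepsilon=m(y_J)\geq0$.

\medskip
The partial derivatives of $W$ which are nonzero on $O_I$ are those for the $t_j$, those for the $s_j$ with $j\in J'$, and those for a certain number $e$ of points of $I_B$. They have independent coefficients. Therefore $\Crit\cap O_I$ is smooth, and
\begin{equation}\label{dim}
\dim\,(\Crit\cap O_I)/G=n-|I_B|-\delta-e.
\end{equation}
Moreover,
\begin{equation}\label{w}
e=0\quad\Longrightarrow\quad y_J+\sum_{a\in I_B}a\in K^\vee.
\end{equation}
Indeed, an edge $v$ with $v(y_J)<0$ is not in $\Gamma$, so $\sum_{I_B}v(a)\geq1$. If $v(y_J)=-2$, then both ends of $v$ are in $J$, and $\sum_{I_B}v(a)=1$ would give $e>0$.

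\medskip
Call $I$ \emph{fixed} if $\deg^\vee=\sum_{x\in I}q_xx$ for some numbers $q_x$, which we call the \emph{weights}. Put $q_x=0$ for $x\notin I$. For the rest of this section we assume that $n\leq3$. Let $I$ be critical and fixed, with $J\neq\emptyset$. Pairing with an element of type $j$ which vanishes on $I_B$ gives $q_{t_j}=1$. So
$$y:=\sum_i(2q_{s_i}-1)s_i=\sum_{a\in I_B}\alpha_aa,\qquad\alpha_a=-2q_a.$$
The vector $y$ is killed by $\Gamma$. Its entries are $-1$ on $J$, and hence $1$ on $J'$. Any $u\in\Rr^{2r}$ killed by $\Gamma$ is killed by $m$, so that
\begin{equation}\label{degree}
\deg u=-\sum_{i\in J}u_i\,(m(s_i)-1).
\end{equation}
Thus $\sum\alpha_a=\deg y=\varepsilon$. We may also apply \eqref{degree} after replacing the entries of $y$ other than $\pm1$ by zero, which shows that $\varepsilon\in\Zz$. Since $y\neq0$, we get
\begin{equation}\label{count}
2\leq|I_B|+\varepsilon\leq|I_B|+\delta+e\leq n\leq3.
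\end{equation}
By \eqref{degree} and Lemma \ref{elem}(d),
\begin{equation}\label{zero}
\text{if $\varepsilon=1$, $a\in I_B$ and $\bar a=0$, then $a\in\{0,\pm1\}^{2r}$.}
\end{equation}

By \eqref{support}, $\ell_p$ is nonpositive on $\sigma$ and vanishes on $I\cap\sigma$. So $\ell_p(y)=\ell_p(y_J)\geq0$, with equality if and only if $\ell_p$ vanishes on $\sigma$. In that case we say that $\ell_p$ \emph{descends}. If $\varepsilon=0$, then $\ell_1$ descends, and $I_B$ maps to a proper face of $\Theta$.

\begin{lemma}\label{column}
Let $a,b\in I_B$ lie in the same nonzero column, and let $u=a-b$.
\begin{enumerate}
\item[(a)] $\|u\|\leq1$.
\item[(b)] If $u$ is integral on a block $\beta$, then $\ell_3(u_\beta)=0$.
\item[(c)] If $u$ is integral on $J$, or if $\ell_3$ descends, then $u\in\Zz^{2r}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Two lattice points of $K^\vee$ in this column with sum $a+b$ have degree one, so they lie in $B$. If $\|u\|>1$, this applies to $b+u'$ and $a-u'$, with $u'$ from Lemma \ref{elem}(b)(iii). Replacing $a,b$ by these points lowers the sum of the values of $\psi_4$ by $2\epsilon_4(\|u\|-1)|u'|^2$. This contradicts \eqref{support} and proves (a).

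In (b), the points $b+u_\beta$ and $a-u_\beta$ lie in $B$, in the classes of $b$ and $a$. By \eqref{support}, $\ell_3(u_\beta)$ is both nonpositive and nonnegative. In (c) we get $\ell_3(u)=0$ in either case, so $\kappa(a)=\kappa(b)$.
\end{proof}

\begin{lemma}\label{sliver}
If $\varepsilon=0$, then $\ell_2$ descends.
\end{lemma}

\begin{proof}
Suppose that $\lambda=\ell_2(y)>0$. We have $\sum\alpha_a=0$ and $\sum\alpha_a\bar a=0$. If $I_B$ meets at most two columns, then the $\alpha_a$ add up to zero in each of them, and $\ell_2(y)=0$. So $I_B=\{a,b,d\}$ with $\bar d$ strictly between $\bar a$ and $\bar b$, and $\delta=e=0$ by \eqref{count}.

\medskip
\emph{Step 1.} Let $\theta$ be the smallest face of $\Theta$ containing these images, and let $P$ be its preimage in the convex hull of $A$. Call $v\in K_{(1)}$ \emph{tight} if it vanishes on $P$. Subtracting from $\deg$ a linear function on $\overline N_\Rr$ which cuts out $\theta$ at level one, we get $m'\in K$ which cuts out $P$ and equals $1$ on $\sigma$. It is a positive combination of all tight elements.

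Since $m'(y_J)=\delta=0$, all tight edges kill $y_J$. So $J\sqcup J'$ is a union of connected components $J_p\sqcup J'_p$ of the graph of tight edges. The vectors $y_p=1_{J'_p}-1_{J_p}$ are killed by all tight elements. Hence they lie in the span of $P$, and $|J_p|=|J'_p|$. The difference $u$ of two points of $P$ in one column lies in $\Rr^{2r}$, and on $J_p\sqcup J'_p$ it is a multiple $\eta_p(u)y_p$.

Let $x$ be the barycenter of $I_B$. Since $\bar x$ is in the relative interior of $\theta$, its column contains a point $x+u$ of the relative interior of $P$. An edge of $\Gamma$ from $J_p$ to $J'_{p'}$ takes the value $\eta_{p'}(u)-\eta_p(u)$ there. If $p=p'$, the edge is therefore tight. If $p\neq p'$, the value is positive, and we draw an arrow $p\to p'$. These arrows form no oriented cycle. Similarly, the elements of type $j$ which vanish on $I_B$ are tight.

Let $\mu\geq1$ be the number of sources of this oriented graph, and let $J_0$ be the union of their sets $J_p$. Consider the derivatives of $W$ for the $t_j$ and for the $s_j$ with $j\in J'_p$ and $p$ a source. On $O_I$ these are $k-r+|J_0|$ equations with a common solution, and they involve only tight monomials. The differences of exponents annihilate $P$, all $t_j$, and all $s_i$ with $i\notin J_0$. The span of these vectors contains the $y_p$, so its dimension is at least $(\dim\theta+1)+(k+r-|J_0|)+\mu$. Bertini's theorem gives $\dim\theta+1+\mu\leq n$. So $\theta$ is a segment and there is a single source, say $p=1$.

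We have $\ell_2(y_p)\geq0$ for all $p$. An edge $v$ which gives an arrow $p\to p'$ has $v(y_{p'})=1$ and $v(y_p)=-1$. Working backwards along the arrows, we subtract nonnegative multiples of such edges from $\ell_2$ until it vanishes on all $y_p$ with $p\neq1$. The resulting function $\ell$ still satisfies \eqref{support} for $\psi_2$. For differences $u$ within a column of $P$ it satisfies $\ell(u)=\lambda\eta_1(u)$.

\medskip
\emph{Step 2.} A vertex of the fiber of $P$ over a lattice point of $\theta$ lies in $\frac12N$. Indeed, write it as a lattice point plus an element of $\Rr\sigma$. The tight elements of type $j$ show that the coefficients of the $t_j$ are integers. The edges which vanish at the vertex form a graph with no bipartite component, since such a component would give a segment of the fiber through the vertex. So the coefficients of the $s_i$ are in $\frac12\Zz$.

If this vertex is not in $N$, it is interior to a one-dimensional face of $P$. The points of that face over the lattice points of $\theta$ form an arithmetic progression in $\frac12N$ with both ends in $N$. So the vertex is the midpoint of two points of $B$ over the two adjacent lattice points of $\theta$.

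\medskip
\emph{Step 3.} Let $\varphi$ be the maximum of $\ell$ on the fibers of $P\to\theta$. It is a concave function on $\theta$. Consider a lattice point strictly between $\bar a$ and $\bar b$. Since $h$ is strictly convex, $\varphi>1+\epsilon_2h$ there, so no point of $B$ attains the maximum. By Step 2, it is attained at the midpoint of two points of $B$ in the adjacent columns. By concavity these points attain the maximum in their own columns, which must therefore be those of $a$ and $b$. Thus
$$\bar d=\tfrac12(\bar a+\bar b),\qquad\varphi(\bar d)=\tfrac12\ell(a+b).$$
By \eqref{w}, the point $\frac13(a+b+d+y_J)$ lies in $P$ over $\bar d$. So $\ell(a+b+d)+\lambda\leq\frac32\ell(a+b)$. This says that $u=\frac12(a+b)-d$ has $\eta_1(u)\geq1$. Let $u'$ be the rounding of $u$ towards zero. It is killed by the tight elements, so $d+u'\in P\cap B$ by Lemma \ref{elem}(b)(ii). But $\ell(d+u')\geq\ell(d)+\lambda>\psi_2(d+u')$, a contradiction.
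\end{proof}

\begin{proposition}\label{weights}
If $I$ is critical and fixed, then its image lies in a cone of $\overline\Sigma$, and all its weights lie in $\frac12\Zz$.
\end{proposition}

\begin{proof}
This is clear if $J=\emptyset$. Otherwise the second claim says that $y$ and the $\alpha_a$ are integral. We go through the cases allowed by \eqref{count}.

\medskip
\emph{Case 1: $\varepsilon>0$ and only one $\alpha_a$ is nonzero.} Then $y=\varepsilon a$, so $\bar a=0$ and the image of $I$ lies on a ray. The vector $y$ is integral by \eqref{zero} if $\varepsilon=1$, and by Lemma \ref{elem}(a) if $\varepsilon=2$.

\medskip
\emph{Case 2: $\varepsilon=1$, $I_B=\{a,b\}$ and $\alpha_a\alpha_b\neq0$.} Suppose first that $\bar a=\bar b=0$. As $I$ is linearly independent, $a_i\neq b_i$ for some $i\in J$. Then $\alpha_a(a_i+1)+\alpha_b(b_i+1)=0$ and \eqref{zero} give $\{\alpha_a,\alpha_b\}=\{2,-1\}$, and $y$ is integral.

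Otherwise $\bar a$ and $\bar b$ are both nonzero. If $\alpha_a,\alpha_b>0$, then $\ell_2(y)>1$. This is impossible, since by Lemma \ref{elem}(d) the vector $y$ is a convex combination of points at which $\psi_2\leq1$. So $\bar a$ and $\bar b$ lie on one ray, and $\alpha_ag(a)+\alpha_bg(b)=0$. By \eqref{gauge} we may assume that $y=2a-b$. Let $\beta$ be the union of the blocks which meet $J$. Then $y_\beta$ is integral by Lemma \ref{elem}(a). The lattice point
$$b'=2a-y_\beta=b+(y-y_\beta)$$
lies in $K^\vee$ by Lemma \ref{elem}(b)(i), and has degree one by \eqref{degree}. Its class is even, hence main. Since $\psi_3(b)=\ell_3(b)=\ell_3(b')\leq\psi_3(b')$, the point $b$ is in the same class. So $y$ is integral.

\medskip
In the remaining cases $\varepsilon=0$. By Lemma \ref{sliver}, the distinct images of the points of $I_B$ are ray generators of a cone of $\overline\Sigma$. So the $\alpha_a$ add up to zero in each column.

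\medskip
\emph{Case 3: $y=\alpha(a-b)$ with $\alpha>0$.} The entries of $a-b$ on $J$ are $-1/\alpha$, so $\alpha\in\{1,2\}$ by Lemmas \ref{elem}(a) and \ref{column}(a). Then $y$ is integral, by Lemma \ref{column}(c) if $\alpha=1$.

\medskip
\emph{Case 4: $I_B$ is a triangle in one column.} Let $\Lambda\subset\frac12\Zz^{2r}$ be the lattice spanned by its sides, so that $y\in\Lambda_\Rr$. Since $I$ is linearly independent, there are $i,j\in J$ such that $u\mapsto(u_i,u_j)$ identifies $\Lambda_\Rr$ with $\Rr^2$. Then $y=(-1,-1)$, and the triangle lies in a unit square. If its vertices are in one class, then $\Lambda=\Zz^2$ and we are done. So assume that they are not. By Lemma \ref{column}(c), $\ell_3$ does not descend.

We claim that $\Lambda$ has index at most two in $\frac12\Zz^2$, and that the elements of $\Lambda\cap\Zz^2$ are integral on $J$. If $J$ lies in one block, then two sides have the form $(\pm\frac12,\pm\frac12)$ by Lemma \ref{column}(c), and the claim follows. Suppose that $J$ meets several blocks. Rescaling the $z(s_i)$ with $i\in J\cap\beta$, for a block $\beta$, preserves the set $(\Crit\cap O_I)/G$, which is finite by \eqref{dim}. So $1_{J\cap\beta}$ is in the span of $I$, and is the restriction to $J$ of an element of $\Lambda_\Rr$. Thus $J$ meets exactly two blocks, and the elements of $\Lambda$ are constant on each $J\cap\beta$. For one of them $\ell_3(1_{J\cap\beta})\neq0$, and by Lemma \ref{column}(b) no side has entry $\pm1$ there. So the triangle lies in a $\frac12\times1$ rectangle, and the claim follows again.

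By the claim, $\Lambda\supset\Zz^2\ni y$, so the $\alpha_a$ are integers. Modulo $2\Lambda\subset\Zz^{2r}$, the vector $y$ is zero or a side of the triangle. Such a side is integral on $J$, hence integral by Lemma \ref{column}(c).
\end{proof}

\subsection{The flow of the grading.}\label{flow}
Consider the simplices $\tau\in\Sigma$ such that $\deg^\vee=\sum_{x\in\tau}q_xx$ with all $q_x\neq0$. One of them is $\sigma$. Let $\tau_+$ be the set where $q_x>0$. The union of the $O_I$ with $I\cup\tau\in\Sigma$ is an open set $U_\tau=F_\tau\times\Cc^\tau$, where $F_\tau$ is the locus on which the coordinates from $\tau$ vanish. Let $\overline V_\tau\subset U_\Sigma$ be the locus on which the coordinates from $\tau_+$ vanish, and put $V_\tau=\overline V_\tau\cap U_\tau$. The simplex $\tau_+$ is not in the boundary of $K^\vee$, so $W$ vanishes on $\overline V_\tau$.

\medskip
If $I$ is not in the boundary, then $O_I$ lies in exactly one $V_\tau$. To find $\tau$, move a general point of the cone on $I$ slightly in the direction $-\deg^\vee$; it lands in the relative interior of the cone on $I\cup\tau$. This is the Bia\l ynicki-Birula decomposition. The projection $V_\tau\to F_\tau$ is a limit of a one-parameter subgroup of $\hat G$, so it preserves $\Crit$. Hence every critical simplex lies in a fixed critical one.

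\medskip
Let $U^\circ$ be the union of the $O_I$ for which the image of $I$ lies in a cone of $\overline\Sigma$. It is open and carries a $\hat G$-invariant toric morphism
$$\pi:U^\circ\to\Pp.$$
By Proposition \ref{weights}, $U^\circ$ contains $\Crit$. Put
$$\Ff_\tau=[F_\tau/G],\qquad\CC_\tau=[(\Crit\cap F_\tau)/G],\qquad\Nn_\tau=\bigoplus_{q_x=1/2}\Oo(D_x),$$
where $D_x=\{z(x)=0\}$. The substack $\CC_\tau\subset\Ff_\tau$ is cut out by the $\partial W/\partial z(x)$ with $q_x=1$, since the other derivatives have nonzero weight. By \eqref{dim} and \eqref{count},
\begin{equation}\label{small}
\dim\CC_\tau\leq n-2\leq1\quad\text{for }\tau\neq\sigma.
\end{equation}
A one-dimensional component of $\CC_\tau$ which $\pi$ maps to a point will be called a \emph{contracted curve}. There are none for $\tau=\sigma$.

\begin{proposition}\label{curves}
There is a finite set of characters of $G$ with the following properties. It restricts onto the character group of the generic stabilizer of each contracted curve in $\CC_\tau$. For any two of its members $L,L'$, viewed as line bundles,
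$$R^1\pi_*\big(L^{-1}\otimes L'\otimes\textstyle\bigwedge^\bullet\Nn_\tau|_{\CC_\tau}\big)=0.$$
\end{proposition}

\begin{proof}
If there are no contracted curves, take the empty set. Otherwise let $O_I$ contain the generic point of a one-dimensional component of $\CC_\tau$. By \eqref{dim} and \eqref{count}, we have $e=0$ and $\delta=\varepsilon$, and there are two possibilities. Either $\varepsilon=0$, $I_B=\{a,b\}$ and $y=\alpha(a-b)$ with $\alpha\in\{1,2\}$, or $\varepsilon=1$ and $I_B=\{a\}$ with $y=a$. In the second case put $b=0$ and $\alpha=1$.

Let $\gamma$ be the chosen point in the column of $a$. We use coordinates on $\gamma+\Rr^{2r}$, and write $[x,x']$ for the box with opposite corners $x$ and $x'$. The following two statements hold for every critical simplex containing $\tau$, with its own $I_B$ and $J$, and for points in the class of $\gamma$.
\begin{enumerate}
\item If $x\in I_B$, $x'\in A\cap[\gamma,x]$ and $x'\leq x$ on $J$, then $x'=x$.
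\item If $x,x''\in I_B$ and $x''\leq x$ on $J$, then $x\in[\gamma,x'']$.
\end{enumerate}
In (1) we have $\psi_4(x')\geq\ell_4(x')\geq\ell_4(x)=\psi_4(x)$, which forces $x'=x$. For (2), let $x'$ be the median of $\gamma,x,x''$. The function $m$ vanishes at these three points. By Lemma \ref{elem}(c), $x'\in K^\vee$ and $m(x')=0$. Also $1=\ell_1(x)\leq\ell_1(x')\leq\ell_1(x'')=1$. So $x'\in A$, and (1) gives $x'=x$.

\medskip
\emph{Step 1: the generic point.} We claim that $a'=b+y_J$ lies in $A$. It has degree one. Let $v$ be an edge with $v(y_J)<0$, so that it has an end in $J$. The entry of $a-b$ at that end is $-1/\alpha$, and the entry at the other end has absolute value at most $1/\alpha$. So $v(a)\leq v(b)$, strictly if $v(y_J)=-2$. By \eqref{w}, $v(a)+v(b)\geq-v(y_J)$. Together these give $v(b)\geq-v(y_J)$, as claimed.

If $\varepsilon=0$, then $\ell_3(a')\leq\psi_3(a')=\ell_3(b)$, so $\ell_3$ descends. Hence $a$ and $b$ lie in the main class and $\alpha=1$. In both cases $b\in[\gamma,a]$, by (2) or because $b=\gamma$. Now $a'\in[b,a]$, and $a'$ agrees with $a$ on $J$. By (1),
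$$a=b+y_J.$$
So all weights of $I$ are nonzero, and $I=\tau$. Thus $a$, $b$ and $J$ depend only on $\tau$, and $\CC_\tau$ is generically reduced along its one-dimensional components. From now on $J$ and $J'$ refer to $\tau$.

\medskip
\emph{Step 2: the other points.} Suppose that a contracted curve meets $O_{I'}$. By \eqref{count}, $I'\setminus\tau$ contains at most one point $d$ of $B$. We claim that $d$ lies in $[b,a]$ and in the class of $b$. Since $\Rr_{\geq0}\bar b$ is a cone of $\overline\Sigma$ and the curve is contracted, $\bar d$ lies in this cone.

If $\varepsilon=1$, then $\bar d=0$, and the claim follows from \eqref{zero} and (2). If $\varepsilon=0$, then the functions $\ell_1$ and $\ell_3$ of $I'$ vanish on $y=a-b$, so they descend. Hence $d$ lies in the column and in the class of $b$. By Lemma \ref{column}(a), $a\leq d\leq b$ on $J$. By (2), $b\in[\gamma,d]$ and $d\in[\gamma,a]$, which proves the claim.

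\medskip
\emph{Step 3: the vanishing.} Let $\Lambda$ be the lattice with basis $\sigma\cup\{b\}$, where $b$ is omitted if it is zero. Put $A'=\sigma\cup(A\cap\Lambda\cap[b,a])$. By Step 2, the contracted curves lie in the open substack $\Uu\subset[U_\Sigma/G]$ on which only coordinates from $A'$ may vanish. Choose a sublattice $\Lambda\oplus\Lambda'\subset N$ of finite index. The fan of $\Uu$, taken in this sublattice, defines a finite \'etale Galois cover $\Uu'\to\Uu$.

For $\rho\in\Lambda^\vee$, the line bundle $\Oo(\sum_{x\in A'}\rho(x)D_x)$ becomes trivial on $\Uu'$. Since $\tau$ is a part of a basis of $\Lambda$, finitely many of these bundles give all characters of the stabilizer of $O_\tau$. They form our set.

Let $\zeta_i$ be the monomial on $\Uu'$ dual to $s_i$, and let $\xi$ denote the invertible monomials dual to a basis of $\Lambda'$. For $i\notin J\cup J'$ the divisor of $\zeta_i$ is $D_{s_i}$. Let $D$ be the sum of the $D_x$ over the points $x=b+u$ of $A'\setminus\sigma$ with $u\neq0$. If $b\neq0$, then $D_b\sim-D$. For $i\in J$, the monomial $\zeta_i$ is a section of $\Oo(D)$ with zero divisor
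$$D_{s_i}+\sum_{u\neq0,\ u_i=0}D_{b+u}.$$
These sections have no common zero over a contracted curve. Indeed, take $I'$ and $d=b+u$ as in Step 2, with $d=a$ if there is no new point. Since $I'$ is linearly independent, $u_i\neq0$ for some $i$ with $s_i\notin I'$, and this section does not vanish on $O_{I'}$.

We obtain a morphism $\zeta$ from the preimage of the contracted curves to $\Cc\Pp^{|J|-1}$. On this preimage the bundle in the proposition is a sum of copies of $\Oo$ and $\zeta^*\Oo(-1)$.

The orbit of $\tau$ in $\Uu'$ is a torus whose coordinates are $\xi$ and the ratios of the $\zeta_i$, $i\in J$. For fixed $\xi$, the equations of $\CC_\tau$ on it are linear in the $\zeta_i$. On a proper irreducible curve $\xi$ is constant. Hence the reduced preimages of the contracted curves form a disjoint union of irreducible curves, each mapped birationally by $\zeta$ onto a line. So the bundle has no $H^1$ on the reduced union of the contracted curves. The kernel of the restriction from $\CC_\tau$ to this union has support finite over $\Pp$, by Step 1, and the proposition follows.
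\end{proof}

\section{Derived categories of resolved Clifford double mirrors.}\label{derived}

We keep the assumption $n\leq3$ and the fan $\Sigma$. Put $\Dd=\Dd(U^\circ)$. By Theorem \ref{phases}, $\Dd\cong D^b(\Xx)$. Fix an ample line bundle $\Oo(1)$ on $\Pp$ and write $E(\nu)=E\otimes\pi^*\Oo(\nu)$. Let $\la E\ra$ be the thick subcategory generated by all $E(\nu)$.

\medskip
For an invariant open set $U\subset U^\circ$, let $\sExt^j_U(E,F)$ be the quasi-coherent sheaf on $\Pp$ whose sections over an affine open set $O$ are the morphisms $E\to F[j]$ in $\Dd(U\cap\pi^{-1}O)$. We omit the subscript when $U=U^\circ$. In that case $\bigoplus_j\sExt^j(E,F)$ is coherent, because summing over $j$ replaces $\hat G$-invariants by $G$-invariants and $[\Crit/G]$ is proper. Call $E$ \emph{connective on $U$} if $\sExt^j_U(E,E)=0$ for all $j>0$.

\subsection{Gluing.}
Let $Y$ be a union of some of the $\overline V_\tau$. Let $\Dd_Y(U)\subset\Dd(U)$ be the thick subcategory generated by their structure sheaves, twisted by all characters of $\hat G$. The following lemma is standard.

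\begin{lemma}\label{local}
Restriction induces an equivalence $\Dd(U)/\Dd_Y(U)\cong\Dd(U\setminus Y)$.
\end{lemma}

\begin{proof}
Let $\mathcal K_\nu$ be the Koszul complex on the $\nu$-th powers of monomials which cut out $Y$, and let $\mathcal I_\nu$ be the fiber of $\Oo\to\mathcal K_\nu$. The colimit of the duals of the $\mathcal I_\nu$ is a \v Cech complex of $U\setminus Y$. So
$$\Hom_{U\setminus Y}(E,F)=\varinjlim\Hom_U(E\otimes\mathcal I_\nu,F),$$
and it suffices to see that $E\otimes\mathcal K_\nu\in\Dd_Y(U)$. This object is an iterated extension of factorizations on the individual $\overline V_\tau$. There $W=0$, so a factorization is an extension of shifted sheaves. Each sheaf has a finite resolution by sums of characters, since $\overline V_\tau$ is open in a coordinate subspace.
\end{proof}

The next lemma is a relative version of a part of \cite[Section 3]{IY}.

\begin{lemma}\label{glue}
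Let $T\in\Dd$ be connective, with $\la T\ra=\Dd_Y(U^\circ)$. Let $E\in\Dd$ be connective on $U^\circ\setminus Y$. Then there is $E'\in\Dd$, isomorphic to $E$ on $U^\circ\setminus Y$, such that $T\oplus E'$ is connective.
\end{lemma}

\begin{proof}
Suppose that the largest $j$ with $\sExt^j(T,E)\neq0$ is positive. By Serre vanishing, for $\nu\gg0$ the twist of this sheaf is generated by sections which come from morphisms in $\Dd$. They give a morphism $T(-\nu)^{\oplus p}[-j]\to E$, and replacing $E$ by its cone lowers $j$. So we may assume that $\sExt^{>0}(T,E)=0$.

If the largest $j$ with $\sExt^j(E,T)\neq0$ is positive, we lower it in the same way by passing to the fiber of a morphism $E\to T(\nu)^{\oplus p}[j]$. This is an extension of $E$ by $T(\nu)^{\oplus p}[j-1]$, so the first vanishing is preserved. We arrive at $E'$ with $\sExt^{>0}(T,E')=\sExt^{>0}(E',T)=0$.

Now work over an affine open set on which $\Oo(1)$ is trivial. A morphism $E'\to E'[j]$ with $j>0$ vanishes off $Y$. By Lemma \ref{local}, it factors through an iterated extension $X$ of shifts of $T$. Since $T$ is connective, we can reorder the extensions to get a triangle $X'\to X\to X''$, with $X'$ built from the $T[l]$ for $l\leq0$ and $X''$ from the $T[l]$ for $l>0$. Then $\Hom(E',X'')=0$ and $\Hom(X',E'[j])=0$, so the morphism is zero.
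\end{proof}

\subsection{Generators on the strata.}
List the simplices of Section \ref{flow} as $\tau_0,\tau_1,\ldots$ in order of decreasing $\sum q_x\psi(x)$. By convexity, $\tau_0=\sigma$. Suppose that $\overline V_\tau$ meets $U_{\tau'}$ and $\tau'\neq\tau$. Then $\tau_+\cup\tau'\in\Sigma$. Take a linear function which is at most $\psi$ on $A$, with equality exactly on this simplex. Evaluating it on the two expressions for $\deg^\vee$ shows that $\tau'$ precedes $\tau$. Therefore the closed sets $Y_i=\bigcup_{j\leq i}\overline V_{\tau_j}$ satisfy
$$Y_{i-1}\cap U_{\tau_i}=\emptyset,\qquad Y_i\setminus Y_{i-1}=V_{\tau_i}.$$

\begin{proposition}\label{stratum}
Let $\tau=\tau_i$ and $U=U^\circ\setminus Y_{i-1}$. There is $E\in\Dd(U)$, connective on $U$, with $\la E\ra=\Dd_{Y_i}(U)$.
\end{proposition}

\begin{proof}
If $\CC_\tau$ is empty, then $V_\tau$ misses $\Crit$ and we take $E=0$. Otherwise the numbers $2q_x$ are integers, by Proposition \ref{weights}. They define a one-parameter subgroup of $\hat G$ which fixes $F_\tau$. Let $w(L)$ be the degree of a character $L$ on this subgroup, so that $w(\chi)=2$. The object
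$$E_L=\Oo_{V_\tau}\otimes L\,[-w(L)]$$
depends only on the restriction of $L$ to $G$. The assignment $L\mapsto E_L$ extends to an exact functor on $D^b(\Ff_\tau)$, because sheaves on $\Ff_\tau$ are the same as $\hat G$-equivariant sheaves on $F_\tau$ of weights $0$ and $1$. Choose a finite sum of line bundles $\Gg$ which generates $D^b(\Ff_\tau)$ as a thick subcategory, and put $R=E_\Gg$. Then $\la R\ra=\Dd_{Y_i}(U)$.

\medskip
Morphisms between objects supported on $V_\tau$ can be computed on $U_\tau\cap U$. The set $U_\tau$ is affine over the coarse space of $\Ff_\tau$. Let $\Hh^j(\cdot,\cdot)$ be the sheaves of morphisms of degree $j$ on the open part of that coarse space where $\pi$ is defined.

Writing $W=\sum_{x\in\tau_+}z(x)W_x$, we replace $\Oo_{V_\tau}$ by a Koszul factorization. Then $\Hh^\bullet(E_L,E_{L'})$ is the cohomology of the $G$-invariant part of
$$L^{-1}\otimes L'\otimes\Oo_{F_\tau}[z(x)\mid q_x<0]\otimes\textstyle\bigwedge^\bullet(\partial_x\mid q_x>0),$$
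with differential $\partial_x\mapsto\partial W/\partial z(x)|_{V_\tau}$. Because of the shifts in the definition of $E_L$, the variable $z(x)$ has degree $2q_x$ and $\partial_x$ has degree $1-2q_x$. No weight lies strictly between $0$ and $\frac12$, so all these degrees are nonpositive. The sheaves $\Hh^j$ are coherent, are supported on $\CC_\tau$, and vanish for $j>0$. Moreover, $\Hh^0(E_L,E_{L'})$ is the direct image of
\begin{equation}\label{H0}
L^{-1}\otimes L'\otimes\textstyle\bigwedge^\bullet\Nn_\tau|_{\CC_\tau}.
\end{equation}
The fibers of $\CC_\tau\to\Pp$ have dimension at most one. So for extensions of objects $E_L$ and their twists we have
$$\sExt_U^{\geq2}=0,\qquad\sExt_U^1=R^1\pi_*\Hh^0.$$
If there are no contracted curves, we take $E=R$.

\medskip
Otherwise we follow \cite[Section 3.2]{VdB1}. Let $P$ be the sum of the $E_L$ over the set of Proposition \ref{curves}, so that $\sExt^1_U(P,P)=0$. Twist $\Gg$ by a sufficiently ample line bundle from the coarse space. Then $\sExt^1_U(P,R)=0$, and $\Hh^0(P,R)$ is globally generated. Form an extension
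$$P(\nu)^{\oplus p}\to R'\to R$$
from classes which generate $\sExt^1_U(R,P)(\nu)$. Then $\sExt^1_U(R',P)=0$ and $\sExt^1_U(P,R')=0$.

Near the generic point of a contracted curve, each summand of $\Gg$ is isomorphic to one of the line bundles of Proposition \ref{curves}. By global generation, locally on $\Pp$ there is a morphism $P^{\oplus p'}\to R$ which is a split surjection at these generic points. The induced map $\Hh^0(R',P)^{\oplus p'}\to\Hh^0(R',R)$ has cokernel with support finite over $\Pp$, so it is surjective on $R^1\pi_*$. Thus $\sExt^1_U(R',R)=0$, and hence $\sExt^1_U(R',R')=0$. We take $E=P\oplus R'$.
\end{proof}

\subsection{The equivalence.}

\begin{theorem}\label{main}
Let $n\leq3$, let \eqref{dec} be any decomposition with $r>0$, and let $\Ss$ be defined by the fan of Section \ref{comb}. There is a model $(S,\Aa)$ with the following properties.
\begin{enumerate}
\item $D^b(\Xx)\cong D^b(S,\Aa)$.
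\item $\Aa$ is maximal Cohen-Macaulay and has finite global dimension.
\item There is an idempotent $\mathbf e\in\Aa$ such that $\mathbf e\Aa\mathbf e$ is Morita equivalent to $(\Ss,\Bb_0)$ wherever $Q\neq0$.
\item Outside a closed subset of codimension at least two, $Q\neq0$ and $\Aa\mathbf e\Aa=\Aa$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $T_0=E_\Gg$ be the object of Proposition \ref{stratum} for $\tau_0=\sigma$. Suppose that $T_{i-1}$ is connective and $\la T_{i-1}\ra=\Dd_{Y_{i-1}}(U^\circ)$. Extend the object $E$ of Proposition \ref{stratum} to $U^\circ$ and apply Lemma \ref{glue}. We get a connective $T_i=T_{i-1}\oplus E'$, and $\la T_i\ra=\Dd_{Y_i}(U^\circ)$ by Lemma \ref{local}. The last $Y_i$ contains $\Crit$. So the process ends with a connective object $T$, which has $T_0$ as a summand and satisfies $\la T\ra=\Dd$. Put $\Aa=\sExt^0(T,T)$.

\medskip
The sheaves $\sExt^j(T,T)$ are supported on $\pi(\Crit)=\bigcup_\tau\pi(\CC_\tau)$, which has dimension at most $n$. For $\nu\gg0$, Serre duality in $\Dd$ gives
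$$H^0(\Pp,\sExt^j(T,T)(\nu))=\Hom(T,T(\nu)[j])=\Hom(T(\nu),T[n-j])^*.$$
For $j<0$ the right-hand side vanishes, by connectivity and the bound on the support. So $\sExt^j(T,T)=0$ for all $j\neq0$. The same formula now shows that $H^i(\Pp,\Aa(-\nu))=0$ for $i\neq n$ and $\nu\gg0$. Hence $\Aa$ is Cohen-Macaulay of pure dimension $n$.

\medskip
Using \v Cech complexes, we represent $R\pi_*\sHom(T,T)^{\hat G}$ by a sheaf of dg algebras. It is quasi-isomorphic to $\Aa$. So $\Phi=R\pi_*\sHom(T,\cdot)^{\hat G}$ is an exact functor $\Dd\to D^b(\Pp,\Aa)$. It sends $T(\nu)$ to $\Aa(\nu)$ and is fully faithful on the shifts of these objects, hence on $\Dd$.

For $\mathcal M\in D^b(\Pp,\Aa)$, the functor $\Hom(\Phi(\cdot),\mathcal M)$ is of finite type, so it is represented by some $E\in\Dd$. The cone of the resulting morphism $\Phi(E)\to\mathcal M$ is right orthogonal to all shifts of the $\Aa(\nu)$, so it is zero. Thus $\Phi$ is an equivalence. In particular, all coherent $\Aa$-modules are perfect, and Serre duality bounds their projective dimension by $n$.

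\medskip
Let $\mathbf e$ be the projector onto $T_0$. We compute $\mathbf e\Aa\mathbf e$ in the usual way, see \cite{Dyc,BDFIK}. Let $\theta_i,\theta'_j$ be odd variables and $\iota_i,\iota'_j$ the dual contractions. The Koszul factorization of $\Oo_{V_\sigma}$ has differential
$$\sum_iz(s_i)\iota_i+\sum_{i,j}Q_{ij}z(s_j)\theta_i+\sum_j\big(z(t_j)\iota'_j+f_j\theta'_j\big).$$
The operators $\iota_i-\sum_jQ_{ij}\theta_j$ anticommute with it, and their anticommutators are $-2Q_{ij}$. Their ordered products give a basis of the exterior algebra in \eqref{H0}. So
$$\mathbf e\Aa\mathbf e=\pi_*(\Gg^\vee\otimes\Bb\otimes\Gg),$$
where $\Bb$ is the full Clifford algebra of $Q$ on $\CC_\sigma$. The generator $\Gg$ contains every character of every stabilizer, so modules over $\mathbf e\Aa\mathbf e$ are the same as modules over $\Bb$. The map $\CC_\sigma\to\Ss$ is a gerbe for the group $H\cap G=\{\pm1\}$, which acts on $\Bb$ by parity. Where $Q\neq0$, the odd part of $\Bb$ locally contains a unit. There, passing to the even part identifies $\Bb$-modules on $\CC_\sigma$ with $\Bb_0$-modules on $\Ss$. This proves (3).

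\medskip
Remove from $\Pp$ the sets $\pi(\CC_\tau)$ for $\tau\neq\sigma$. By \eqref{small}, they have dimension at most $n-2$. Over the complement $\Crit\subset V_\sigma$, so $T\in\la T_0\ra$ by Lemma \ref{local}, and therefore $\Aa\mathbf e\Aa=\Aa$. The ideal of $S$ kills $\Aa$ there, and hence everywhere, because $\Aa$ is pure. This completes the proof of (1) and (2).

It remains to bound the locus $Q=0$. For a simplex $\sigma\cup\{a\}\in\Sigma$, the element $\deg-\ell_1\in K$ vanishes on $a$ and is positive on the $s_i$. So some edge vanishes on $a$, and some entry of $Q$ is nonzero on $D_a$. On the open torus at least two of the $Q_{ij}$ with $i\leq j$ are nonzero, since no block is bipartite. The coefficients of these entries and of the $f_j$ are independent, so Bertini's theorem gives (4).
\end{proof}

\section{Examples in dimension four and higher.}\label{examples}

\subsection{The cones.}
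Fix $n\geq4$ and put $p=n-2$. Consider variables with the following degrees in $\Zz^3$.
$$\begin{array}{cccccccc}
x_1&x_2&u_1&u_2&y_0,\ldots,y_p&z_1&z_2,z_3&z_4\\\hline
2&1&0&0&0&-3&0&0\\
0&1&2&3&0&0&-3&0\\
0&0&0&0&1&-p-1&0&0
\end{array}$$
Let $M$ be the lattice of Laurent monomials of degree zero whose total degree in the $z_i$ is even. Its rank is $n+4$. Write $[x_1],\ldots,[z_4]\in N$ for the exponents of the variables, and let $K^\vee$ be the cone which they generate. They satisfy
\begin{gather*}
3[z_1]=2[x_1]+[x_2],\qquad3[z_2]+3[z_3]=[x_2]+2[u_1]+3[u_2],\\
\textstyle\sum_i[y_i]=(p+1)[z_1].
\end{gather*}
These relations show that the dual cone $K$ is generated by
$$z_1^2x_1^3y_i^{2p+2},\quad z_1z_jx_2^3y_i^{p+1},\quad z_j^2u_1^3,\quad z_j^2u_2^2,\quad z_4^2\qquad(j=2,3).$$
So the cones are reflexive Gorenstein of index two. The element $\deg$ is the product of all variables, and
\begin{equation}\label{decex}
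\deg^\vee=\tfrac12\big([z_1]+[z_2]+[z_3]+[z_4]\big).
\end{equation}
The four summands are linearly independent.

\medskip
Adding the first two relations modulo two shows that $t=\frac12([u_2]+[z_4])$ lies in $N$. It has degree one and takes the values $0$ and $1$ on the generators of $K$. So $\deg^\vee=t+(\deg^\vee-t)$ is a decomposition with $r=0$. Both of its Newton polytopes have dimension at least two, so it defines a nonempty complete intersection $\Xx$ of dimension $n$.

\medskip
The monomials of $K_{(1)}$ are those which are quadratic in the $z_i$. So the quadratic form of \eqref{decex} is
\begin{gather*}
Q=x_1^3f(y)z_1^2+2z_1(\lambda_2z_2+\lambda_3z_3)+Q',\qquad\lambda_j=x_2^3l_j(y)+x_1x_2u_1l'_j(y),\\
Q'=u_1^3Q_1(z_2,z_3)+Q_2(u_2z_2,u_2z_3,z_4).
\end{gather*}
Here $f$ is a generic form of degree $2p+2$, the $l_j$ and $l'_j$ are generic forms of degree $p+1$, and $Q_1,Q_2$ are generic quadratic forms. The monomial $z_4^2$ vanishes on every generator of $K^\vee$ other than $[z_4]$. Hence the coefficient of $z_4^2$ vanishes nowhere, and flatness holds, for every fan whose ray generators lie on the boundary of $\Theta$.

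\begin{lemma}\label{sing}
Let $Z$ be the normalization of $\Pp_\Theta$ in the field obtained by adjoining $\sqrt{\det Q}$. There is a point $\eta\in Z$ of codimension three whose completed strict henselization is
$$R=F[[a,b,w,x]]/(ab+w^2+x^3),$$
with $F$ algebraically closed. The even Clifford algebra of $Q$ splits over the fraction field of $R$.
\end{lemma}

\begin{proof}
The lattice $N$ is generated by the exponents and $\deg^\vee$. Its quotient by the $[z_i]$ and $\deg^\vee$ is $\Zz^2\oplus\Zz^p$. The $[y_i]$ map to the ray generators of $\Cc\Pp^p$ in the second summand. The elements $[u_1],[x_1],[u_2],[x_2]$ map to
$$(1,0),\quad(1,3),\quad(0,2),\quad(-2,-6)$$
in the first. So $[x_1]$ gives a primitive vertex of $\Theta$. The chart of $\Pp_\Theta$ given by its ray is obtained by setting $x_2=y_0=1$ and $u_1=u_2=u$. It has coordinates $x_1,u^{\pm1},y_1^{\pm1},\ldots,y_p^{\pm1}$.

Since $p\geq2$, the locus $x_1=l_2=l_3=0$ in this chart is nonempty. At one of its generic points, $x_1,\lambda_2,\lambda_3$ are regular parameters, $f$ is a unit, and $Q'$ is a general ternary form. We have
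$$\det Q=\det Q'\cdot\big(x_1^3f-(Q')^{-1}(\lambda_2,\lambda_3,0)\big),$$
where $(Q')^{-1}$ is the dual form. The last term is a nondegenerate binary form in $\lambda_2,\lambda_3$. This gives the stated ring. The nondegenerate form $Q'$ is isotropic over $R$. So $Q$ is an isotropic form of rank four, and its even Clifford algebra splits.
\end{proof}

\subsection{The obstruction.}
We use the following results of Stafford and Van den Bergh \cite[Sections 2 and 3]{SV}. Let $\Lambda$ be a prime finitely generated $\Cc$-algebra, finite over its center, all of whose simple modules have the same finite projective dimension. Then the center is normal, and the dualizing bimodule $\omega_\Lambda$ is invertible. The central elements of $\omega_\Lambda$ form the canonical module of the center. If $\omega_\Lambda\cong\Lambda$ as a bimodule, then $\Lambda$ is unramified, hence Azumaya, in codimension one.

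\begin{lemma}\label{center}
Let $(S',\Aa)$ be a model with $S'$ irreducible and with simple generic fiber. Suppose that $D^b(S',\Aa)\cong D^b(\Xx)$. Then the spectrum $Z'$ of the center of $\Aa$ is normal, and $\omega_{Z'}\cong\Oo_{Z'}$. The sheaf $\Aa$ is maximal Cohen-Macaulay, has finite global dimension, and is Azumaya over $Z'$ in codimension one.
\end{lemma}

\begin{proof}
The Serre functor is $[n]$. So $H^i(\Aa(-\nu))$ is dual to $H^{n-i}(\Aa(\nu))$, and $\Aa$ is maximal Cohen-Macaulay. In particular it is torsion free, hence prime. Serre duality also shows that every simple module has projective dimension $n$. So the results just quoted apply locally.

By Grothendieck duality, the Serre functor is $\cdot\otimes_\Aa\omega_\Aa[n]$. So the functor $\cdot\otimes_\Aa\omega_\Aa$ is isomorphic to the identity on coherent modules, and by passing to colimits on quasi-coherent ones. Apply this to $\Aa$ and to its direct images from affine open sets. Naturality for left multiplications shows that $\Aa\cong\omega_\Aa$ as a bimodule. The remaining claims follow.
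\end{proof}

\begin{theorem}\label{counter}
For every $n\geq4$, no model of the decomposition \eqref{decex} is derived equivalent to $\Xx$.
\end{theorem}

\begin{proof}
Suppose that $(S',\Aa)$ is such a model. Its generic fiber is Morita equivalent to a quaternion algebra over the function field of $Z$. So Lemma \ref{center} applies, and there is a projective birational morphism $Z'\to Z$.

The ring $R$ of Lemma \ref{sing} is an isolated compound Du Val singularity, so $Z$ is Gorenstein and terminal near $\eta$. A generator of $\omega_{Z'}$ also generates $\omega_Z$. An exceptional divisor would thus have discrepancy zero, so there is none over a neighborhood of $\eta$. The ring $R$ is factorial, because $w^2+x^3$ is irreducible. Hence $\Oo_{Z,\eta}$ is factorial, and $Z'\to Z$ is an isomorphism over $\eta$.

The algebra $\Aa_\eta\otimes R$ is maximal Cohen-Macaulay and has finite global dimension. It is Azumaya in codimension one, and it is generically split by Lemma \ref{sing}. So it is the endomorphism ring of a reflexive $R$-module, that is, a noncommutative crepant resolution of $R$ in the sense of \cite{VdB2}. But Dao \cite{Dao} proved that a three-dimensional $\mathbb Q$-factorial isolated hypersurface singularity containing a field has no noncommutative crepant resolution.
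\end{proof}

\section{Concluding remarks and open questions.}\label{remarks}

\begin{remark}
Suppose that $\Ss$ has trivial generic stabilizer and that the double cover of $S_\Theta$ is irreducible. Then Lemma \ref{center} applies to the model of Theorem \ref{main}. It shows that $\Aa$ is a noncommutative crepant resolution, twisted by the Brauer class of $\Bb_0$, of a crepant modification of the normalized double cover. We have not determined when this modification can be avoided.
\end{remark}

\begin{remark}
Our proof uses the genericity of the coefficient function through \eqref{dim}. We do not know whether Theorem \ref{main} holds for every coefficient function for which $\Xx$ is smooth.
\end{remark}

\begin{remark}
For $n\geq4$, some decompositions have a model which is derived equivalent to $\Xx$, by \cite{BL,Li}, and some do not, by Theorem \ref{counter}. Is there a combinatorial criterion which separates the two cases?
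\end{remark}

\end{document}
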